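# Kalman varieties by deflation and interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ottaviani and Sturmfels determined the equations, dimension, singular locus and degree of the variety of matrices having an $s$-dimensional invariant subspace inside a given subspace. We give a short proof of their theorem, valid in every characteristic, that uses no desingularization, vector bundles or intersection theory. One elementary conjugation reduces the size of the matrix. This gives the dimension and singular locus by induction, and the degree by interpolation in one variable.

## 1. Introduction

Let $K$ be an algebraically closed field and let $1\le s\le d<n$. Fix a $d$-dimensional subspace $L=\ker\Gamma$ of $K^n$, and choose coordinates so that $L=K^d$ is spanned by $e_1,\dots,e_d$. The *Kalman variety* $\mathcal K_{s,d,n}\subset\mathbb P^{n^2-1}$ consists of the matrices
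$$M=\begin{pmatrix}B&*\\ C&*\end{pmatrix},\qquad B\text{ of size }d\times d,$$
that have an invariant subspace of dimension at least $s$ contained in $L$. For $s=1$ these are the matrices with an eigenvector in $L$.

**Theorem.** *In every characteristic, the following hold.*

**(a)** *$\mathcal K_{s,d,n}$ is the zero set of the minors of size $n-s+1$ of the Kalman matrix $(\Gamma;\Gamma M;\dots;\Gamma M^d)$. It is also the zero set of the minors of size $d-s+1$ of the reduced Kalman matrix $(C;CB;\dots;CB^{d-1})$. Semicolons denote vertical stacking.*

**(b)** *It is irreducible of codimension $c=s(n-d)$.*

**(c)** *For $s<d$, its singular locus is $\mathcal K_{s+1,d,n}$. For $s=d$ it is a linear space.*

**(d)** *Its degree is the coefficient of the Schur polynomial $S_{(d-s,\dots,d-s)}=(z_1\cdots z_s)^{d-s}$ in the Schur expansion of*
$$\frac{\prod_{i=1}^s(1+z_i)^n}{\prod_{i,j=1}^s(1+z_i-z_j)}.\tag{1}$$
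*In particular, $\deg\mathcal K_{1,d,n}=\binom n{d-1}$. For fixed $s$ and $d$, the degree is a polynomial in $n$ with leading term*
$$\frac{1!\,2!\cdots(s-1)!}{(d-s)!\,(d-s+1)!\cdots(d-1)!}\;n^{s(d-s)}.$$

**Previous work.** The theorem is due to Ottaviani and Sturmfels [OS, Propositions 1.1–1.2 and Theorems 4.4–4.6], who state the general degree formula in characteristic zero. For $s=1$, part (a) is Kalman's observability criterion, and they credit part (b) to Helmke.

Their proof desingularizes $\mathcal K_{s,d,n}$ by an incidence variety over a Grassmannian and applies Zariski's Main Theorem to obtain (c). For (d), they use the Borel–Weil and Künneth theorems to present an incidence variety as the zero locus of a section of a vector bundle. They then evaluate its top Chern class using the cohomology ring of the Grassmannian.

Sam [Sa] and Huang [Hu] use the same desingularization to study the ideals and syzygies. The degree computations for tensors in [OSh] and for nonlinear Kalman varieties in [SSW] also follow [OS]. I know of no simpler proof of the theorem in the literature.

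**What is new.** The contribution is the proof, which never leaves the space of matrices. Parts (b), (c) and (d) all follow from one change of coordinates, Lemma 1, by the induction $(d,n)\to(d-1,n-1)$. The characteristic plays no role. Beyond linear algebra and the first properties of varieties, we use three textbook facts.

1. A quotient of a polynomial ring has a basis consisting of the monomials outside some monomial ideal [Ei, Theorem 15.3].
2. If a cone of codimension $c$ in $K^m$ has Hilbert series $N(t)/(1-t)^m$, then $N(t)/(1-t)^c$ tends to its degree as $t\to1$ [Ha, §I.7].
3. The Schur polynomials $S_\lambda=\det(z_i^{\lambda_j+s-j})/\det(z_i^{s-j})$ form a basis of the symmetric polynomials in $z_1,\dots,z_s$ [Ma, §I.3].

**Sources of the ideas.** The conjugation in Lemma 1 is a polynomial version of one step of the staircase algorithm of control theory [VD]. The limit in Proposition 2 is Joseph's multidegree [MS, Chapter 8], and the partition of monomials in its proof goes back to Janet. Determining such polynomials from their specializations is in the spirit of [FR] and [KZ]. The sum (2) is the one that torus localization suggests; compare the shuffle formulas in [Fr]. We use no results from these sources.

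Sections 2–4 contain the whole proof. The appendix, which is not needed for it, gives direct arguments for two special cases treated separately in [OS].

## 2. Deflation, and proof of (a)–(c)

Only the first $d$ columns of $M$ matter. We therefore work with $n\times d$ matrices $A=(B;C)$, viewed as maps from $K^d$ to $K^n\supset K^d$. Let $U(A)$ be the largest subspace $V\subset K^d$ with $AV\subset V$. Fix $s$ and put
$$X=X_{d,n}=\{A\in K^{n\times d}:\dim U(A)\ge s\}.$$
The affine cone over $\mathcal K_{s,d,n}$ is $X\times K^{n(n-d)}$. If $d=s$, then $X$ is the linear space $\{C=0\}$. This is the base case of each induction below.

The group $GL_d$ acts by $g\cdot A=(gBg^{-1};Cg^{-1})$. It preserves $X$, since $U(g\cdot A)=gU(A)$.

**Proof of (a).** The vectors $v,Mv,\dots,M^kv$ all lie in $L$ exactly when $v\in L$ and $Cv=CBv=\dots=CB^{k-1}v=0$. The space $U(A)$ consists of the vectors that satisfy this for every $k$. By Cayley–Hamilton for $B$, it suffices to take $k=d$. So $U(A)$ is the kernel of both Kalman matrices. ∎

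**Lemma 1 (deflation).** *Let $d>s$, let $H=\{a_{nd}=1\}\subset K^{n\times d}$, and let $Y=X\cap H$. For $A\in H$, let $g$ be the $d\times d$ identity matrix with its last row replaced by the last row of $A$. Define $\varphi(A)$ by keeping the last row of $A$ and taking the other rows from $g\cdot A$. Let $A'$ be the upper left $(n-1)\times(d-1)$ block of $\varphi(A)$.*

*Then $\varphi$ is a polynomial automorphism of $H$, and $U(A')=gU(A)$. Consequently*
$$\varphi(Y)=X_{d-1,n-1}\times K^{n+d-2}.$$

*Proof.* We have $g^{-1}=2I-g$, so $\varphi$ is polynomial. The same recipe with $g^{-1}$ in place of $g$ gives its inverse.

The last row of $g\cdot A$ is $(0,\dots,0,1)$. Hence $(g\cdot A)v\in K^d$ forces $v_d=0$, and so $U(g\cdot A)\subset K^{d-1}$. On $K^{d-1}$ the map $g\cdot A$ agrees with $A'$. Thus $U(A')=U(g\cdot A)=gU(A)$. ∎

Since $X$ is a cone, its open subset $\{a_{nd}\ne0\}$ is isomorphic to $K^*\times Y$.

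**Proof of (b).** Triangularizing $A\in X$ on $U(A)$ gives an invariant subspace of dimension exactly $s$. So $X$ is the image of $GL_d\times\{A:AK^s\subset K^s\}$ under the action, and is irreducible. For $d>s$, Lemma 1 shows that $X_{d,n}$ and $X_{d-1,n-1}$ have the same codimension. For $d=s$ the codimension is $s(n-d)$. ∎

**Proof of (c).** We show by induction on $d$ that $A\in X$ is singular exactly when $\dim U(A)>s$. This is clear for $d=s$, so let $d>s$.

If $C\ne0$, we may assume $a_{nd}=1$ after scaling $A$ and permuting coordinates within $\{1,\dots,d\}$ and within $\{d+1,\dots,n\}$. Lemma 1 and induction then give the claim.

If $C=0$, then $\dim U(A)=d>s$, and we must show that $A$ is singular. The singular locus is closed and $GL_d$-invariant, and diagonalizable matrices are dense, so we may assume that $B$ is diagonal. Changing any single entry of $A$ leaves at least $d-1\ge s$ of $e_1,\dots,e_d$ as eigenvectors. Thus $X$ contains the line through $A$ in every coordinate direction, and its tangent space at $A$ is all of $K^{n\times d}$. Since $c>0$, the point $A$ is singular. ∎

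## 3. Interpolation

The map $\varphi$ does not preserve ordinary degrees, but it preserves suitable weighted degrees. We therefore let the weights vary. For $x\in\mathbb R^n$, give the variable $a_{ij}$ the weight
$$w_{ij}=1+x_j-x_i.$$
The ideal of $X$ is homogeneous for every such grading, because $X$ is stable under the torus action $a_{ij}\mapsto\tau_0\tau_j\tau_i^{-1}a_{ij}$.

Suppose an affine space has coordinates of positive weights $w_1,\dots,w_m$, and $Z$ is a subvariety with homogeneous ideal. Its *Hilbert numerator* is
$$N_Z(t)=\Big(\sum_{k\in\mathbb R}\dim K[Z]_k\,t^k\Big)\prod_{i=1}^m(1-t^{w_i}),\qquad 0<t<1.$$
It is unchanged by weight-preserving automorphisms of the affine space. It is also unchanged when we add a free coordinate of positive weight, replacing $Z$ by $Z\times K$.

Write $[n]=\{1,\dots,n\}$ and define
$$F_{d,n}(x)=\sum_{\substack{I\subset[d]\\|I|=s}}\ \prod_{i\in I}\frac{\prod_{k\in[n]\setminus I}(1+x_i-x_k)}{\prod_{j\in[d]\setminus I}(x_i-x_j)}.\tag{2}$$

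**Proposition 2.** *$F_{d,n}$ is a polynomial. Whenever all $w_{ij}$ are positive,*
$$\lim_{t\to1}\frac{N_X(t)}{(1-t)^c}=F_{d,n}(x).$$

*Proof.* If $d=s$, then $X=\{C=0\}$, and both sides equal the product of the weights of the entries of $C$. Let $d>s$.

*Step 1: one monomial basis serves both $X$ and $Y$.* Put $R=K[X]$ and $a=a_{nd}$. By Fact 1, $R/aR$ has a basis $\Omega$ consisting of the monomials in the other $nd-1$ variables that lie outside some monomial ideal $J$.

The set $\Omega$ spans $R$ over $K[a]$, by induction on ordinary degree. It is also independent over $K[a]$. Indeed, $a$ is a nonzero element of the domain $R$, so a nontrivial relation could be divided by $a$ until it became nontrivial modulo $a$. Hence $\Omega$ is a $K[a]$-basis of $R$, and therefore a $K$-basis of the dehomogenization $R/(a-1)=K[Y]$.

Assume that all weights other than $w_{nd}$ are positive, and put
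$$N(t)=\Big(\sum_{u\in\Omega}t^{w(u)}\Big)\prod_{(i,j)\ne(n,d)}(1-t^{w_{ij}}).$$
We have shown that $N=N_X$ if $w_{nd}>0$, and that $N=N_Y$ (for $Y\subset H$) if $w_{nd}=0$.

*Step 2: the limit is a polynomial of degree less than $d$ in $x_n$.* Choose a positive integer $e$ exceeding all exponents in a finite set of monomial generators of $J$. Lowering to $e$ all exponents of a monomial that exceed $e$ does not affect its membership in $\Omega$. Group the elements of $\Omega$ by the resulting monomial $u$ and sum the geometric series. This gives a finite sum
$$N(t)=\sum_u t^{w(u)}\prod_{(i,j)\in D(u)}(1-t^{w_{ij}}).$$
Here $u$ runs over the elements of $\Omega$ with all exponents at most $e$, and $D(u)$ is the set of $(i,j)\neq(n,d)$ for which $a_{ij}$ has exponent less than $e$ in $u$.

Every summand is positive, so Fact 2, applied at $x=0$, gives $\min_u|D(u)|=c$. Therefore
$$\lim_{t\to1}\frac{N(t)}{(1-t)^c}=P(x):=\sum_{u:\,|D(u)|=c}\ \prod_{(i,j)\in D(u)}w_{ij}.$$
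The only factors that involve $x_n$ are $w_{n1},\dots,w_{n,d-1}$. So $P$ has degree at most $d-1$ in $x_n$. Also, $P$ is symmetric in $x_1,\dots,x_d$, because $X$ is stable under the permutation matrices in $GL_d$.

*Step 3: $P$ and $F_{d,n}$ agree at $d$ values of $x_n$.* Take $x_1,\dots,x_{n-1}$ near $0$, with $x_d<x_j$ for all $j<d$, and set $x_n=1+x_d$. Then $w_{nd}=0$ and all other weights are positive.

Now $a_{nj}$ has weight $x_j-x_d$. So the $(i,j)$ entries of $g$ and $g^{-1}$ in Lemma 1 are homogeneous of weight $x_j-x_i$, and $\varphi$ preserves weights. Thus $N_Y=N_{X_{d-1,n-1}}$, and induction gives
$$P\big|_{x_n=1+x_d}=F_{d-1,n-1}(x_1,\dots,x_{n-1}).$$
This holds on a nonempty open subset of $\mathbb R^{n-1}$, hence identically.

The function $F_{d,n}$ has the same restriction. The factor $1+x_i-x_n$ in (2) becomes $x_i-x_d$. This kills the terms with $d\in I$, and cancels the denominator factors with $j=d$ in the other terms.

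By symmetry, $P$ and $F_{d,n}$ agree at the $d$ points $x_n=1+x_1,\dots,1+x_d$. As polynomials in $x_n$ over $\mathbb Q(x_1,\dots,x_{n-1})$, both have degree less than $d$, since $F_{d,n}$ has degree at most $s$. So they are equal. ∎

## 4. Proof of (d)

By Fact 2 and Proposition 2, the degree is $F_{d,n}(0)$. To read off this constant term, expand
$$G(z;x)=\frac{\prod_{i=1}^s\prod_{k=1}^n(1+z_i-x_k)}{\prod_{i,j=1}^s(1+z_i-z_j)}=\sum_\lambda c_\lambda(x)\,S_\lambda(z)$$
as a formal power series in $z$. The $c_\lambda$ are polynomials, and $G(z;0)$ is (1). The numerator of the $I$-th term of (2) is $G(x_I;x)$, where $x_I=(x_i)_{i\in I}$. Hence $F_{d,n}=\sum_\lambda c_\lambda Q_\lambda$, where
$$Q_\lambda=\sum_I\frac{S_\lambda(x_I)}{\prod_{i\in I,\;j\in[d]\setminus I}(x_i-x_j)}=\frac{\det(x_j^{\alpha_i})_{i,j\le d}}{\det(x_j^{d-i})_{i,j\le d}},$$
$$\alpha=(\lambda_1+s-1,\dots,\lambda_s,\ d-s-1,\dots,1,0).$$
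The second equality is Laplace expansion along the first $s$ rows.

Thus $Q_\lambda$ is a homogeneous polynomial of degree $|\lambda|-s(d-s)$. It vanishes if $\lambda_s<d-s$, because two rows then coincide. So it has a nonzero constant term only for $\lambda=(d-s,\dots,d-s)$, in which case $Q_\lambda=1$. Therefore $F_{d,n}(0)=c_{(d-s,\dots,d-s)}(0)$, which is the degree formula.

For the leading term, put $r=s(d-s)$ and write the numerator of (1) as $\exp\big(n\sum_i\log(1+z_i)\big)$. The part of (1) of degree $r$ in $z$ is then a polynomial in $n$ with leading term $n^r(\sum_i z_i)^r/r!$. By Fact 3, the required Schur coefficient of $(\sum_i z_i)^r/r!$ is the coefficient of $\prod_i z_i^{d-i}$ in $\exp(\sum_i z_i)\det(z_i^{s-j})$. With $1/k!=0$ for $k<0$, this is
$$\det\Big(\frac1{(d-i-s+j)!}\Big)_{i,j\le s}=\frac{\prod_{1\le i<j\le s}(j-i)}{\prod_{i=1}^s(d-i)!}.$$
Indeed, multiplying row $i$ by $(d-i)!$ turns column $j$ into a monic polynomial of degree $s-j$ in $d-i$, which leaves a Vandermonde determinant. The right side is the stated constant, and the theorem is proved. ∎

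## Appendix. Two special cases directly

### A. The degree $\binom n{d-1}$ counts subsets

For $s=1$, Bézout's theorem can replace Sections 3 and 4. Put $m=n-d$, and choose a basis of $K^n$ in which any $m$ columns of $\Gamma$ are independent. Every nonzero vector of $L$ then has at least $m+1$ nonzero coordinates, and each $(m+1)$-subset $I\subset[n]$ supports exactly one such vector $v_I$ up to scale.

So a diagonal matrix has an eigenvector in $L$ exactly when $m+1$ of its diagonal entries coincide. Hence $\mathcal K_{1,d,n}$ meets the space of diagonal matrices in $\binom n{m+1}=\binom n{d-1}$ linear subspaces of codimension $m$.

It remains to check transversality at a general point $D$ of the $I$-th subspace, where $Dv_I=\mu v_I$. The only eigenline of $D$ in $L$ is $Kv_I$, so $D$ is a smooth point by (c). The tangent space contains every $E$ with $Ev_I\in Kv_I$, and every commutator $[D,Z]$ with $ZL\subset L$. Since $[D,Z]v_I=(D-\mu)Zv_I$, it contains
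$$\{E:\ Ev_I\in Kv_I+(D-\mu)L\}.$$
The space $(D-\mu)L$ has dimension $d-1$, so it consists of all vectors supported outside $I$. The displayed space therefore has codimension $m$ and is the whole tangent space. A diagonal matrix lies in it exactly when it is constant on $I$, which proves transversality.

### B. The ideal for $s=1$, $d=2$

**Proposition** [OS, Theorem 3.2]. *The $2\times2$ minors of $(C;CB)$ generate a prime ideal. The following minors (up to sign) generate it minimally and form a lexicographic Gröbner basis:*
$$\underline{a_{i1}a_{j2}}-a_{i2}a_{j1}\qquad(3\le i<j\le n),$$
$$\underline{a_{11}a_{i2}a_{j1}}-a_{12}a_{i1}a_{j1}+a_{21}a_{i2}a_{j2}-a_{22}a_{i1}a_{j2}\qquad(3\le i\le j\le n).$$
*With $h_n=(1+(n-1)t)/(1-t)^{n+1}$, the Hilbert series of $\mathcal K_{1,2,n}$ is*
$$\big(h_n-t(1-t)^{-3}\big)\big/(1-t)^{(n-1)^2}.$$

*Proof.* The variety $X$ is parametrized by $a_{ij}=\mu\delta_{ij}+u_iv_j$. So $K[X]$ is a polynomial ring $T[a_{22}]$, where $T$ is generated by $u_1v_1-u_2v_2$ and the $u_iv_j$ with $i\ne j$. The ring $T$ lies in $K[u_iv_j:i\le n,\ j\le2]$, whose Hilbert series is $\sum_k(k+1)\binom{n+k-1}{k}t^k=h_n$.

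We claim that $T$ contains every monomial $f$ of this ring that involves some $u_i$ with $i\ge3$. This is clear in degree one. Assuming it in the degree of $f$, we need only check $fu_1v_1$ and $fu_2v_2$. Their difference lies in $T$. One of them also lies in $T$, because
$$fu_1v_1=(fv_1/v_2)\,u_1v_2\ \text{ if }v_2\mid f,\qquad fu_2v_2=(fv_2/v_1)\,u_2v_1\ \text{ if }v_1\mid f.$$
This proves the claim.

Modulo these monomials, $T$ is generated by $u_1v_2$, $u_2v_1$ and $u_1v_1-u_2v_2$. These are algebraically independent, because every $2\times2$ matrix has an eigenvalue. So $T$ has Hilbert series $h_n-h_2+(1-t)^{-3}=h_n-t(1-t)^{-3}$.

Now count the monomials in the entries of $A$ other than $a_{22}$ that are divisible by no underlined term. The exponents of $a_{12}$ and $a_{21}$ are free. If $a_{11}$ is absent, there is exactly one allowed monomial in $C$ for each compatible choice of row and column degrees. If $a_{11}$ is present, at most one column of $C$ can occur. The generating function is
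$$\frac1{(1-t)^2}\Big[h_{n-2}+\frac t{1-t}\Big(\frac2{(1-t)^{n-2}}-1\Big)\Big]=h_n-\frac t{(1-t)^3}.$$
The two series agree, so the listed minors form a Gröbner basis of the prime ideal of $X$. The free variables $a_{22}$ and those in the last $n-2$ columns of $M$ supply the factor $(1-t)^{-(n-1)^2}$.

Finally, the quadrics are linearly independent. Setting the second column of $C$ to zero kills them and sends the cubics to distinct monomials, up to sign. So the generating set is minimal. ∎
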